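\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}

\title{Conflict-Free Coloring under Straight-Line Visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
A \emph{conflict-free $k$-guarding} of a polygon places finitely many guards, each with one of $k$ colors, so that every point sees exactly one guard of some color. We determine how many colors simple polygons with $n$ vertices require in the worst case. The best known bounds were $\Omega(\log\log n/\log\log\log n)$ and $O(\log n)$, and $\Theta(\log\log n)$ had been suggested as the answer.

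We prove that the answer is $\Theta(\log n)$. The lower bound comes from a polygon with a probability distribution on its points under which, for every set of guards, the probability of seeing exactly one guard is $O(1/\log n)$. For monotone polygons, orthogonal or not, we improve both known bounds and obtain $\Theta(\log n/\log\log n)$.

If guards and viewers are restricted to vertices, the problem becomes conflict-free coloring of the visibility graph, where three colors were conjectured to suffice. We show that $\Omega(\sqrt{\log n})$ colors may be needed, and that $O(\log n/\log\log n)$ are enough.

\section{Introduction}

A robot moving through a building can use a beacon if it has a line of sight to it and no other visible beacon transmits on the same frequency. Beacons are cheap, but frequencies are scarce. This led B\"artschi and Suri~\cite{BS} to the \emph{conflict-free chromatic art gallery problem}: place any finite number of colored guards in a polygon $P$ so that every point sees exactly one guard of some color, using as few colors as possible. We write $\chi_{AG}(P)$ for this minimum. There is also a discrete version, in which only vertices act as guards and viewers. It asks for the conflict-free chromatic number $\chi_{CF}$ of the visibility graph of $P$.

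The first question about either parameter is how fast it can grow with the number $n$ of vertices. For simple polygons, B\"artschi et al.~\cite{BGMTW} proved $\chi_{AG}(P)=O(\log n)$, while the best lower bound, by Hoffmann et al.~\cite{HKSVW}, is exponentially smaller. In their study of conflict-free graph coloring, Abel et al.~\cite{Abel} asked for the worst-case number of colors under straight-line visibility in simple polygons. They raised the possibility that it is $\Theta(\log\log n)$, the value for rectangular visibility. For the discrete version, \c{C}a\u{g}{\i}r{\i}c{\i} et al.~\cite{CGHR} later conjectured that three colors always suffice.

We settle the question for art galleries, and show that both versions need far more than $\log\log n$ colors.

\subsection{Our Contribution}
Items 1 and 2 concern art galleries, and items 3 and 4 concern visibility graphs.
\begin{enumerate}
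\item Some simple polygons need $\Omega(\log n)$ colors, so the worst case is $\Theta(\log n)$ (Theorem~\ref{thm:main}). This is our main result.
\item For monotone polygons the worst case is $\Theta(\log n/\log\log n)$ (Theorems~\ref{thm:hist} and~\ref{thm:mono}). The lower bound holds for histograms, so it also determines the worst case for orthogonal polygons up to a factor of $O(\log\log n)$.
\item The visibility graph of a simple polygon may need $\sqrt{2\log n}-4$ colors (Theorem~\ref{thm:vlow}). This disproves the conjecture of~\cite{CGHR}.
\item Every such graph has a conflict-free coloring with $O(\log n/\log\log n)$ colors (Theorem~\ref{thm:vup}). Thus the two versions have different orders of growth, although we do not determine the exact order for graphs.
\end{enumerate}

\subsection{Related Work}
Conflict-free coloring goes back to Even, Lotker, Ron and Smorodinsky~\cite{ELRS}. For art galleries, B\"artschi and Suri~\cite{BS} obtained $O(\log n)$ colors for monotone and for orthogonal polygons, and $O(\log^2 n)$ for simple polygons. The last bound was lowered to $O(\log n)$ in~\cite{BGMTW}. Both papers split a polygon into a bounded number of classes of mutually invisible pieces, as we do at the end of Section~\ref{sec:mono}.

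Hoffmann et al.~\cite{HKSVW} proved a bound of $\Theta(\log\log n)$ for orthogonal polygons when two points see each other only if the axis-parallel rectangle they span lies in the polygon. For straight-line visibility they gave the lower bound $\Omega(\log\log n/\log\log\log n)$. Our histograms are relatives of their spike polygons, with different proportions, and we use their observation that a viewer in such a polygon loses no guards by moving up. With guards at vertices and viewers anywhere, $\Omega(\log n)$ colors can be necessary~\cite{BGMTW}, but the examples are funnels, which a single point guard covers. In that setting $O(\log^2n)$ colors suffice~\cite{CGHR}.

On the side of graphs, $O(\log^2 n)$ colors always suffice~\cite{PT}, and this is tight~\cite{GST}. Planar graphs need at most three colors for closed neighborhoods~\cite{Abel} and four for open neighborhoods~\cite{HM}. For polygon visibility graphs the best lower bound was three~\cite{CGHR}. The combinatorial part of our lower bound for these graphs uses the duplication argument of~\cite{Abel}, applied to intervals as in the work of Fekete and Keldenich~\cite{FK} on intersection graphs; the new part is its realization in a polygon. Our upper bound uses a decomposition of Davies, Krawczyk, McCarty and Walczak~\cite{DKMW}.

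Bounding the fraction of viewers that a single color can serve is an approach familiar from radio broadcasting~\cite{ABLP} and unique coverage~\cite{DFHS}. The term $u^2/(1+c)$ in our potential function is borrowed from the Bellman function proof of the Carleson embedding theorem~\cite{NT}.

\section{Preliminaries}
Logarithms are binary unless a base is shown. Polygons are closed regions, and $p$ \emph{sees} $q$ if the segment $pq$ lies in the region. A point $p$ has coordinates $(x_p,y_p)$. A polygon is \emph{monotone} if, after a rotation, every vertical line meets it in a connected or empty set. A \emph{histogram} is a monotone orthogonal polygon whose upper boundary is one edge.

A finite set $X$ of guards \emph{serves} a point if that point sees exactly one guard of $X$. Thus a conflict-free $k$-guarding has $k$ color classes, and each point is served by at least one of them.

In a graph, $N[v]$ is the closed neighborhood of $v$. We put $N[S]=\bigcup_{v\in S}N[v]$ and $N(S)=N[S]\setminus S$. Given a coloring of some of the vertices, a \emph{conflict-free neighbor} of $v$ is a colored vertex of $N[v]$ whose color occurs only once in $N[v]$. As in~\cite{Abel}, $\chi_{CF}(G)$ is the least number of colors in a partial coloring that gives every vertex a conflict-free neighbor. The \emph{visibility graph} of a polygon joins two vertices if they see each other.

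We use the following fact twice. If no member of a finite family of intervals is covered by the others, then no point lies in three members. Indeed, among three intervals with a common point, two cover the third.

\section{Art Galleries: Conflict-Free Guarding of Simple Polygons}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $n\ge32$ there is a simple polygon $P$ with at most $n$ vertices and $\chi_{AG}(P)\ge(\log n-5)/22$.
\end{theorem}

Every simple polygon with $n$ vertices has $\chi_{AG}(P)=O(\log n)$~\cite{BGMTW}, which gives the following.

\begin{corollary}
The maximum of $\chi_{AG}$ over simple polygons with at most $n$ vertices is $\Theta(\log n)$.
\end{corollary}

Section~\ref{sec:construction} builds $P$ as a tree of rooms of depth $d$ and defines a random viewer in each room. Section~\ref{sec:sight} describes what these viewers see below and above their room. Section~\ref{sec:potential} shows that one color can serve the equivalent of only $11$ of the $d$ levels, wherever its guards stand and however many there are.

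\subsection{The Construction}\label{sec:construction}
The \emph{direction} of a non-horizontal segment $pq$ is $\sigma(p,q)=(x_q-x_p)/(y_q-y_p)$. The \emph{ray from $p$ in direction $\theta$} is the upward ray $\{p+t(\theta,1):t\ge0\}$. Consider the trapezoid
\[
T=\{(x,y): 0\le y\le30,\ |x|\le2+y\}.
\]
Its bottom side is its \emph{floor}, its top side is its \emph{mouth}, and $[-2,2]\times[0,3]$ is its \emph{core}.

Fix $d\ge1$ and put $\eps=1/(400\,d\,36^d)$. For $s,t\in\{+1,-1\}$ let
\[
\varphi_{s,t}(x,y)=\Bigl(-s+25t\eps+\eps\bigl(\tfrac x6+\tfrac s2(y-30)\bigr),\ \eps(y-30)\Bigr).
\]
This affine map preserves horizontal lines and their order, and turns direction $\theta$ into $\theta/6+s/2$. Define
\[
P_0=T,\qquad P_h=T\cup\bigcup_{s,t}\varphi_{s,t}(P_{h-1}),\qquad P=P_d .
\]
By induction, $P_h\subseteq[-32,32]\times[-1,30]$, and $\varphi_{s,t}(P_h)$ lies in the box
\begin{equation}\label{eq:box}
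|x+s-25t\eps|\le21\eps,\qquad -31\eps\le y\le0 .
\end{equation}
So the four copies are disjoint, and each meets $T$ exactly in its own top edge, which lies inside the floor of $T$. Hence $P$ is a simple polygon. It has $4(4^{d+1}-1)/3<2^{2d+3}$ vertices.

The copies of $T$ in $P$ are called \emph{rooms}. They form a complete $4$-ary tree with depths $0,\dots,d$, and each inherits a floor, a mouth and a core. The child given by $\varphi_{s,t}$ has \emph{sign} $s$. Let $P_W$ be the union of a room $W$ and its descendants. The \emph{frame} of $W$ is the coordinate system in which $W=T$, obtained by undoing the maps that produced $W$.

Let $J(W)$ be the interval of directions that equals $[-1,1]$ in the frame of $W$. In this frame, a child $C$ of sign $s$ has $J(C)=s\cdot[\frac13,\frac23]\subseteq J(W)$. Moreover, $J(W')$ has length at least $\lambda:=2\cdot6^{-d}$ for every descendant $W'$. The side walls of $T$ have directions $\pm1$, so the construction has the following properties.

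\begin{observation}\label{obs:rays}
Let $W$ be a room.
\begin{enumerate}
\item[(a)] A segment in $P$ can leave $P_W$ only through the mouth of $W$. A segment traversed upward can leave $W$ only through the mouth of $W$.
\item[(b)] For $p\in W$ and $\theta\in J(W)$, the ray from $p$ in direction $\theta$ passes through the mouths of $W$ and all its ancestors, and stays in $P$ up to the top edge of $P$. Hence $p$ sees every point of $P$ on this ray.
\end{enumerate}
\end{observation}

For a leaf $W$ put $\Theta(W)=J(W)$. For any other room, let $\Theta(W)$ be the union of $\Theta(C)$ over its children $C$. The two children of sign $s$ have the same set, which we call $\Theta_s$. The sets $\Theta_+$ and $\Theta_-$ are disjoint and have equal measure.

The \emph{random viewer} of a non-leaf room $W$ is defined in the frame of $W$. Choose $\theta_+\in\Theta_+$ and $\theta_-\in\Theta_-$ uniformly and \emph{independently}. The viewer $v$ is the intersection of the ray from $(-1,0)$ in direction $\theta_+$ with the ray from $(1,0)$ in direction $\theta_-$. Then
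\[
y_v=\frac2{\theta_+-\theta_-}\in[\tfrac32,3],\qquad
x_v=\frac{\theta_++\theta_-}{\theta_+-\theta_-}\in[-\tfrac13,\tfrac13],
\]
so $v$ lies in the core of $W$.

\subsection{Guards Below and Guards Above}\label{sec:sight}
Fix a finite set $X\subseteq P$ of guards. For $g\in P_W$, let $D_W(g)$ be the set of directions in which the ray from $g$ reaches the mouth of $W$ without leaving $P_W$. Rooms are convex, so this just requires the ray to meet each mouth strictly above $g$ on the path from the room of $g$ to $W$. Therefore $D_W(g)$ is a closed interval, possibly unbounded. If $g$ lies in the room $W'\subseteq P_W$, then $J(W')\subseteq D_W(g)$.

A direction $\theta\in\Theta(W)$ is \emph{lit} for $W$ if $\theta\in D_W(g)$ for some guard $g\in P_W$, and \emph{dark} otherwise. We record two numbers for each room, neither of which depends on the frame:
\begin{itemize}
\item $u(W)\in[0,1]$ is the fraction of $\Theta(W)$ that is dark for $W$;
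\item $c(W)$ is $1$ if a guard outside $P_W$ sees a point of the core of $W$, and $0$ otherwise.
\end{itemize}
Call a viewer of $W$ \emph{regular} if, for each child $C$, it sees a guard in $P_C$ exactly when $\theta_s$ is lit for $C$, where $s$ is the sign of $C$.

\begin{lemma}\label{lem:regular}
The random viewer of $W$ is regular with probability at least $1-1/d$.
\end{lemma}
\begin{proof}
Work in the frame of $W$ and fix a child $C$ of sign $s$. By~\eqref{eq:box}, a guard $g\in P_C$ has the form $(-s+\xi,-\zeta)$ with $|\xi|\le46\eps$ and $0\le\zeta\le31\eps$. Since $v=(-s+\theta_sy_v,\,y_v)$, we get
\[
|\sigma(g,v)-\theta_s|=\frac{|\xi+\theta_s\zeta|}{y_v+\zeta}\le\delta:=100\eps .
\]
As $W$ is convex, $v$ sees $g$ if and only if $\sigma(g,v)\in D_C(g)$.

Among the intervals $D_C(g)$ with $g\in X\cap P_C$, choose a minimal subfamily with the same union. No point lies in three members. Each member covers a length of at least $\lambda$ within $J(C)$, which has length $1/3$. So there are at most $2/(3\lambda)$ members. Since $\Theta_s$ has measure at least $\lambda$, the probability that $\theta_s$ lies within $\delta$ of an endpoint of a member is at most $8\delta/(3\lambda^2)\le1/(4d)$.

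Outside this event, $[\theta_s-\delta,\theta_s+\delta]$ either lies in a member or misses the union. In the first case $\theta_s$ is lit and $v$ sees a guard in $P_C$. In the second case $\theta_s$ is dark and $v$ sees none. A union bound over the four children finishes the proof.
\end{proof}

\begin{lemma}\label{lem:above}
Let $W$ be a non-leaf room that contains no guard. Then $c(C)\le c(W)$ for every child $C$. If some viewer of $W$ sees exactly one guard outside $P_W$, then $c(W)=1$ and at most two children have $c(C)=1$.
\end{lemma}
\begin{proof}
Let a guard $g\notin P_C$ see a point $z$ in the core of a child $C$. In the frame of $W$, the segment $zg$ crosses the mouth of $C$ upward at a point $(x_0,0)$ with $|x_0|\le2$. This point is in the core of $W$. Since $g\notin W$, the segment continues through the mouth of $W$. So $y_g>30$ and $c(W)=1$.

In the frame of $C$ we have $|\sigma(z,g)|\le34/27<3/2$. Suppose $C$ has sign $+$. In the frame of $W$ we then have $\sigma(z,g)\in[\frac14,\frac34]$, and so $y_g/4-2\le x_g\le3y_g/4+2$. Every viewer $v$ of $W$ satisfies
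\[
0<x_g-x_v\le\tfrac34y_g+\tfrac73\le y_g-3\le y_g-y_v .
\]
Thus $\sigma(v,g)\in(0,1]$, and $v$ sees $g$ by Observation~\ref{obs:rays}(b). Symmetrically, if $C$ has sign $-$, then $v$ sees $g$ and $\sigma(v,g)<0$. So if children of both signs have $c=1$, every viewer sees two guards outside $P_W$. Finally, a viewer that sees a guard outside $P_W$ forces $c(W)=1$, because it lies in the core.
\end{proof}

\subsection{A Potential Function}\label{sec:potential}
Define
\[
\Psi(W)=4u(W)+\frac{6u(W)^2}{1+c(W)}\in[0,10].
\]
The linear term pays for viewers served from their own room or from below. The quadratic term pays for viewers served from above. It is large enough because such a viewer needs two independent directions to be dark.

Let $p(W)$ be the probability that $X$ serves the random viewer of $W$. A bar denotes the average over the four children of $W$.

\begin{lemma}\label{lem:potential}
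Every non-leaf room $W$ satisfies $p(W)\le\bar\Psi-\Psi(W)+1/d$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:regular}, it suffices to bound by $\bar\Psi-\Psi(W)$ the probability that the viewer is regular and served.

Suppose first that $W$ contains a guard $g$. Then all of $\Theta(W)$ is lit, so $\Psi(W)=0$. Take a child $C$ with $g\notin P_C$. Every viewer sees $g$, so a served viewer sees no guard in $P_C$. The probability in question is therefore at most $u(C)\le4\bar u\le\bar\Psi$.

Now suppose that $W$ contains no guard. Let $a_s$ be the probability that $\theta_s$ is dark for both children of sign $s$, and $e_s$ the probability that it is dark for exactly one of them. Put $a=(a_++a_-)/2$. A direction that is lit for a child is lit for $W$, by Observation~\ref{obs:rays}(b). Hence
\[
u(W)\le a,\qquad \bar u=a+\frac{e_++e_-}4 .
\]
By the Cauchy--Schwarz inequality, the average of $u(C)^2/(1+c(C))$ is at least $\bar u^2/(1+\bar c)$. Consequently,
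\begin{equation}\label{eq:gain}
\bar\Psi-\Psi(W)\ \ge\ e_++e_-+6a^2\Bigl(\frac1{1+\bar c}-\frac1{1+c(W)}\Bigr).
\end{equation}
The last term is nonnegative by Lemma~\ref{lem:above}.

Consider a regular viewer that sees exactly one guard. If this guard lies in $P_W$, then exactly one of the four children has its direction $\theta_s$ lit. This has probability at most $e_++e_-$. If the guard lies outside $P_W$, then all four children have their direction dark. By independence, this has probability $a_+a_-\le a^2$. Moreover, if the second case occurs for any viewer at all, Lemma~\ref{lem:above} gives $c(W)=1$ and $\bar c\le1/2$. The last term of~\eqref{eq:gain} is then at least $6a^2(\frac23-\frac12)=a^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_i$ and $\Psi_i$ be the averages of $p$ and $\Psi$ over the rooms of depth $i$. By Lemma~\ref{lem:potential},
\[
\sum_{i=0}^{d-1}p_i\le\Psi_d-\Psi_0+1\le11 .
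\]
Choose a depth $i<d$ uniformly, then a room of that depth uniformly, and then its random viewer. This distribution does not depend on $X$, and every $X$ serves the chosen point with probability at most $11/d$. A conflict-free guarding therefore has at least $d/11$ color classes. Take $d=\lfloor(\log n-3)/2\rfloor$.
\end{proof}

\section{Art Galleries: Conflict-Free Guarding of Monotone Polygons}\label{sec:mono}
The preceding proof depends on narrow beams that cross each other. Below a straight top edge of a monotone polygon, every upward beam contains the vertical direction. We show that this saves exactly a factor of order $\log\log n$.

A \emph{mountain} $R$ is a finite union of closed, possibly degenerate trapezoids with vertical sides, lying over consecutive $x$-intervals, whose top sides form one segment. This segment is the \emph{ceiling}, and the abscissae of the vertical sides are the \emph{breakpoints}. Histograms are mountains. Any point vertically between a point of $R$ and the ceiling belongs to $R$, which implies the following.

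\begin{observation}\label{obs:up}
If $p$ and $q$ are joined by an $x$-monotone path in $R$ that lies on or below the segment $pq$, then $p$ sees $q$. In particular, if $p$ sees $q$, then $p$ sees all points of $R$ vertically above $q$.
\end{observation}

\subsection{Necessary Number of Colors}
\begin{theorem}\label{thm:hist}
There are histograms with at most $n$ vertices and $\chi_{AG}=\Omega(\log n/\log\log n)$.
\end{theorem}

Given $k\ge1$, put
\[
d=2k,\quad\eta=\frac1{16d},\quad L=6d^2,\quad M=\frac{2L}\eta=192d^3,\quad h_j=M^{-j},\quad w_j=h_j^2 .
\]
For $1\le j\le d$, a \emph{wall of order $j$} is a set $\{|x-iw_j|<\eta w_d,\ y<h_j\}$ with $i\in\mathbb Z$. Removing all walls from $[0,1]^2$ leaves a histogram with $O(M^{2d})=2^{O(k\log(k+1))}$ vertices.

Call $x\in[0,1]$ \emph{good} if its distance from $w_j\mathbb Z$ is at least $2\eta w_j$ for all $1\le j\le d$. The good values have measure at least $1-4\eta d=3/4$. A good $x$ has horizontal distance at least $\eta w_j$ from every wall of order $j$. For good $x$ we consider the viewers $v_j(x)=(x,h_j)$, where $0\le j\le d+1$.

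\begin{lemma}\label{lem:three}
Let $X$ be a finite set of guards and $1\le j\le d$. The good values $x$ for which $X$ serves both $v_{j-1}(x)$ and $v_{j+1}(x)$ have measure at most $6/L$.
\end{lemma}
\begin{proof}
By Observation~\ref{obs:up}, the two viewers then see the same guard. Let $Z_g$ be the set of such $x$ for which this guard is $g$. Whenever $Z_g\ne\emptyset$, we construct an interval $I_g$ with $Z_g\subseteq I_g\subseteq[-1,2]$ and $|Z_g|\le|I_g|/L$, such that $v_{j-1}(x)$ sees $g$ for every good $x\in I_g$. A point of $Z_g$ then lies in no other $I_{g'}$. So no point lies in three of the intervals, and $\sum_g|Z_g|\le6/L$.

Suppose first that $y_g<h_j$. Let $A$ be the set of all $x$ for which $(x,h_j)$ sees $g$. By Observation~\ref{obs:up}, it is an interval containing $x_g$ and $Z_g$. It lies between two consecutive walls of order $j$. Put $I_g=x_g+L(A-x_g)$. This interval contains a good value and has length at most $Lw_j<\eta w_{j-1}$, so no wall of order less than $j$ stands over it. For good $x\in I_g$, the segment from $g$ to $v_{j-1}(x)$ reaches height $h_j$ after at most a fraction $1/M\le1/L$ of its length. It does so at an abscissa in $A$, and it meets no wall afterwards.

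Now suppose that $y_g\ge h_j$. For $x\in Z_g$, the segment from $v_{j+1}(x)$ to $g$ moves horizontally by at most $w_j$ before it reaches height $h_j$. Thus
\[
|x-x_g|\le\frac{w_jy_g}{h_j-h_{j+1}}\le r:=2h_jy_g .
\]
Put $I_g=[x_g-Lr,x_g+Lr]$ and let $x\in I_g$ be good. The segment from $v_{j-1}(x)$ to $g$ stays at height at least $h_j$. To reach the abscissa of a wall of order $m<j$, it must cover at least a fraction $\eta w_m/(Lr)$ of its length. Its height there is at least
\[
\frac{\eta w_m}{Lr}\,y_g=\frac{h_m^2}{Mh_j}\ge h_m .
\]
So it meets no wall.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hist}]
Suppose there is a conflict-free $k$-guarding. Since $6kd/L=1/2<3/4$, some good $x$ avoids the set in Lemma~\ref{lem:three} for every color class and every $j$. By Observation~\ref{obs:up}, the viewers $v_j(x)$ served by one class have consecutive indices. So each class serves at most two of them. But there are $2k+2$ viewers, a contradiction.
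\end{proof}

\subsection{Sufficient Number of Colors}
\begin{theorem}\label{thm:mono}
Every monotone polygon $P$ with $n$ vertices has $\chi_{AG}(P)=O(\log n/\log\log n)$.
\end{theorem}

We split the unseen part of a mountain $R$ into many pieces at once, in such a way that each piece has to give up only two colors.

A point $g\in R$ is \emph{attached} to a set $U\subseteq R$ if $g\in U$, or if $x_g$ is not a breakpoint and $U$ contains all points vertically below $g$ that are sufficiently close to it. A \emph{pocket} is a relatively open polygonal set $U\subseteq R$, disjoint from the ceiling, with the following property: if $q\in U$ sees a point $g$ attached to $U$, then the half-open segment $[q,g)$ lies in $U$. For example, $R$ without its ceiling is a pocket.

To split a pocket $U$, choose finitely many vertical lines, called \emph{cuts}, that avoid the breakpoints. They divide the plane into open \emph{strips}. A cut that meets $U$ meets it in an interval. The top end of this interval is attached to $U$ and, as $U$ is open, does not belong to $U$. We place a guard there. Let $U'$ consist of the points of $U$ that see none of these guards. The \emph{children} of $U$ are the connected components of the visibility relation on $U'$. Each point of $R$ sees a relative neighborhood of itself, so the children are unions of topological components of the relatively open polygonal set $U'$. In particular, they are relatively open and finite in number.

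\begin{lemma}\label{lem:pocket}
The splitting has the following properties.
\begin{enumerate}
\item[(a)] Each child lies in one strip. Each point of $U\setminus U'$ sees the guard of a cut that contains the point or bounds its strip.
\item[(b)] Let $q\in U$ see a point $g$ attached to a child $U_1$. Then $q$ lies in the strip of $U_1$. If $q\in U'$, then $q\in U_1$ and $[q,g)\subseteq U_1$. In particular, children are pockets.
\end{enumerate}
\end{lemma}
\begin{proof}
A point of $U$ on a cut sees the guard of that cut. Suppose $q\in U$ sees a point $g$ attached to $U$, and $[q,g)$ meets a cut. The common point is in $U$, so $q$ sees the guard above it. Taking $g$ to be a point of $U'$ or a guard proves (a).

For (b), note that $g$ lies in the strip of $U_1$. We first rule out the following situation:
\begin{quote}
$(\ast)$ A point $m$ sees both $g$ and the guard $s$ of a cut, has $x_m\ne x_g$, and lies strictly below a point of the segment $sg$.
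\end{quote}
In this situation $s$ sees $g$ by Observation~\ref{obs:up}, so $g\notin U_1$. Hence $x_g$ is not a breakpoint, and some $g''\in[m,g)$ lies in the same trapezoid as $g$. For $g'\in U_1$ close enough below $g$, the path $s,m,g'',g'$ lies in $R$ and on or below $sg'$. So $s$ sees $g'$, a contradiction.

If $q$ were outside the strip of $U_1$, then $[q,g)$ would meet a cut in a point $m\in U$. This point is strictly below the guard of the cut, which gives $(\ast)$.

Now let $q\in U'$, and suppose that the guard $s$ of a cut sees an interior point $m$ of $qg$. If $qg$ is vertical, then $s$ sees $q$ or all of $mg$, and both are impossible. Otherwise, since $s$ is outside the strip, there are two cases.
\begin{itemize}
\item $x_q$ lies between $x_s$ and $x_g$. As $s$ does not see $q$, the segment $sm$ passes strictly above $q$. Then $m$ is strictly below $sg$, which gives $(\ast)$.
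\item $x_g$ lies between $x_s$ and $x_q$. As $s$ sees no point of $U_1$, the segment $sm$ passes through or above $g$. Then $m$ is on or below $sq$, so $s$ sees $q$, a contradiction.
\end{itemize}
Hence $[q,g)\subseteq U'$. Every point of $qg$ close enough to $g$ sees a point of $U_1$, namely $g$ or a point just below it. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
First consider a mountain $R$ with $O(n)$ breakpoints, and let $B=2+\lceil\sqrt{\log n}\rceil$. One guard with a color of its own serves the ceiling. Starting from the rest of $R$, we process pockets recursively. Let $b$ be the number of breakpoints in the smallest $x$-interval containing the current pocket. If $b\le B$, we place one guard of the pocket in each of the at most $B+1$ trapezoids that it meets, and stop. Otherwise we split the pocket with fewer than $B$ cuts, leaving at most $\lceil b/B\rceil$ of these breakpoints per strip. The recursion has depth $O(\log_Bn)$. All abscissae can be varied within intervals, so no two guards need to coincide.

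Each pocket has a set of \emph{reserved} colors, which is empty at the start. Its guards receive distinct unreserved colors. A child inherits the reserved colors and adds those of the at most two guards on the cuts bounding its strip. In total, $B+O(\log_Bn)=O(\log n/\log\log n)$ colors suffice.

Let $q$ be a point off the ceiling, and let $U$ be the deepest pocket containing it. Then $q$ sees a guard $s$ of $U$, which we choose as in Lemma~\ref{lem:pocket}(a) if $U$ was split. Suppose $q$ sees another guard $g$, placed for a pocket $V$. By construction, $V$ is not a proper ancestor of $U$. Nor are $U$ and $V$ incomparable, by Lemma~\ref{lem:pocket}(b) applied to their lowest common ancestor. If $V=U$, the colors of $g$ and $s$ differ. If $V$ is a proper descendant of $U$, then $q$ lies in the strip of the child containing $V$, so the color of $s$ is reserved in $V$. Thus the guarding of $R$ is conflict-free.

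Now let $P$ be monotone and let $x_0$ be its smallest abscissa. Until the largest abscissa is reached, let $x_{i+1}$ be the largest abscissa of a point that sees a point on the line $x=x_i$, and let $e_i\subseteq P$ be a segment witnessing this. Each step reaches at least the next vertex abscissa, so the process ends. Cut $P$ into trapezoids at all vertices and all $x_i$. The segment $e_i$ splits the trapezoids over $[x_i,x_{i+1}]$ into a mountain and an upside-down mountain. Two points of one such piece see each other in the piece exactly when they do in $P$. A point with abscissa at most $x_{i+1}$ sees nothing beyond $x_{i+2}$, so pieces whose indices differ by at least three are mutually invisible. We guard each piece using one of six disjoint palettes, chosen by $i\bmod3$ and the side of $e_i$.
\end{proof}

\section{Visibility Graphs: Conflict-Free Coloring}
We now restrict guards and viewers to vertices. Section~\ref{sec:vlow} shows that the number of colors remains unbounded, and Section~\ref{sec:vup} shows that it is sublogarithmic.

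\subsection{Necessary Number of Colors}\label{sec:vlow}
\begin{theorem}\label{thm:vlow}
For every $n\ge3$ there is a monotone polygon with at most $n$ vertices whose visibility graph $G$ has $\chi_{CF}(G)\ge\sqrt{2\log n}-4$.
\end{theorem}

A \emph{terrain} is a finite sequence of vertices with increasing abscissae. Two vertices are adjacent if no vertex between them lies strictly above their segment. Let $\mu(v,w)$ be the ordinary slope of $vw$. Let $\rho(v)$ be the largest slope from $v$ to a vertex on its right, or $-\infty$ if there is none. Let $\ell(v)$ be the smallest slope from $v$ to a vertex on its left.

\begin{lemma}\label{lem:terrain}
For all $k\ge1$ and $0<\delta<1$ there is a terrain with at most $2^{k(k+5)/2}$ vertices and a set $Z$ of inner vertices such that:
\begin{enumerate}
\item[(a)] every $v\in Z$ has $\ell(v)<-1/\delta$ and $\rho(v)>-\delta$;
\item[(b)] every $v\in N[Z]$ has $\rho(v)\le0$;
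\item[(c)] every partial coloring that gives each vertex of $Z$ a conflict-free neighbor uses at least $k$ colors on $N[Z]$;
\item[(d)] all inner vertices lie strictly below the segment joining the two ends.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k=1$, take $(0,2/\delta),(1,0),(2,0)$ and $Z=\{(1,0)\}$. We now pass from $k$ to $k+1$.

\emph{Construction.} Let $m=2^k$. For a small $\kappa>0$, the \emph{hill} consists of the vertices $z_i=(i,-\kappa i^2)$ with $0\le i\le m+1$. For $1\le b\le m$, the point $p_b=(-1,\kappa(b^2+2b))$ satisfies
\[
\mu(p_b,z_i)=-\kappa\Bigl(2b+\frac{(i-b)^2}{i+1}\Bigr).
\]
This increases strictly in $i$ up to $i=b$, and decreases strictly afterwards. Choose $\kappa$ so that these slopes, and all slopes between hill vertices, lie in $(-\delta,0)$.

The \emph{dyadic intervals} are $\{1,\dots,m\}$ and the sets obtained from it by repeated halving. For each dyadic interval $\{a,\dots,b\}$, choose two \emph{sites} so close to $p_b$ that the stated inequalities for $p_b$ hold for them too. We require that the sites be distinct and that any two determine a slope less than $-1$. To achieve this, give them distinct heights on the line $x=-1$, and then move each $(-1,y)$ to $(-1-\beta y,y)$ for a small $\beta>0$. Add a vertex $t$ with abscissa $-2$. Place it so high that $\mu(t,z_i)<-1/\delta$ for all $i$, and that all sites and $z_0,\dots,z_m$ lie strictly below $tz_{m+1}$.

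Next choose a number $\tau_p$ for each site $p$, and then a small $\delta'\in(0,\delta)$, so that
\[
\mu(p,z_{a-1})<\tau_p-\delta'<\tau_p<\mu(p,z_a)
\qquad\text{and}\qquad \mu(p,q)>-1/\delta' .
\]
Here $a$ is the first element of the interval of $p$, and $q$ ranges over $t$ and the other sites. At each site $p$, place a small copy $C$ of the terrain for $(k,\delta')$, sheared so that $\tau_p$ is added to all its slopes. Let $Z_C$ be its distinguished set; a subscript $C$ refers to the copy alone. Uniform scaling preserves slopes within a copy. So we can make the copies small enough that their $x$-ranges are disjoint and all strict inequalities above persist when sites are replaced by vertices of their copies.

The new terrain consists of $t$, the copies and the hill, and it satisfies (d). Put $Z=\{z_1,\dots,z_m\}\cup\bigcup_CZ_C$. There are fewer than $4m$ copies and $m+3$ other vertices. So the size grows by a factor of at most $2^{k+3}$, as required.

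\emph{Adjacencies.} Let $C$ be the copy at a site $p$ with interval $\{a,\dots,b\}$, and put $I=\{z_a,\dots,z_b\}$.

First, every $v\in N_C[Z_C]$ is adjacent to every $z_i\in I$. Indeed, $\mu(v,z_i)$ exceeds $\tau_p\ge\rho_C(v)$, the slopes from $v$ to later copies, and the slopes from $v$ to earlier hill vertices.

Second, a vertex $v\in Z_C$ has no other neighbor outside $C$. Later copies and $z_0,\dots,z_{a-1}$ are hidden, because their slopes from $v$ are less than $\tau_p-\delta'<\rho_C(v)$. The vertices after $z_b$ are hidden behind $z_b$. Earlier copies and $t$ are hidden, because their slopes from $v$ exceed $-1/\delta'>\ell_C(v)$.

\emph{Properties (a) and (b).} For vertices of $Z_C$, property (a) follows from $\delta'<\delta$ and $-\delta<\tau_p-\delta'<\tau_p<0$. For $z_i$ it is witnessed by $t$ and $z_{i+1}$. Hill vertices satisfy (b). By the adjacencies just described, any other $v\in N[Z]$ is adjacent to some $z_i$. Since $z_i$ is lower than $v$ and the hill descends, $v$ satisfies (b) as well.

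\emph{Property (c).} Suppose that such a coloring uses only $k$ colors on $N[Z]$. Assume that for some dyadic interval, no color occurs exactly once on the corresponding set $I$. Then, in both of its copies $C$, the conflict-free neighbors of the vertices in $Z_C$ lie in $C$. By induction, both sets $N_C[Z_C]$ contain all $k$ colors. So a vertex of $I$ sees every color twice, a contradiction.

Thus every dyadic interval has a color that occurs exactly once on it. If the interval is not a singleton, that color is missing from one of its halves. By induction, a dyadic interval of size $2^j$ carries at least $j+1$ colors. For $j=k$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vlow}]
Let $k=\lfloor\sqrt{2\log n}-5/2\rfloor$; we may assume $k\ge1$. Take the terrain of Lemma~\ref{lem:terrain}, join consecutive vertices, and join the two ends. By (d), this gives a monotone polygon whose visibility graph is the adjacency graph of the terrain.
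\end{proof}

\subsection{Sufficient Number of Colors}\label{sec:vup}
\begin{theorem}\label{thm:vup}
The visibility graph $G$ of a simple polygon with $n$ vertices has $\chi_{CF}(G)=O(\log n/\log\log n)$.
\end{theorem}

A graph with linearly ordered vertices is \emph{capped} if, for all $a<b<c<d$, the edges $ac$ and $bd$ force the edge $ad$. Induced subgraphs of capped graphs are capped. Davies et al.~\cite{DKMW} proved that the vertex set of a polygon visibility graph can be partitioned into three sets, each inducing a capped graph. We may use disjoint palettes on the three sets, so it suffices to treat capped graphs. The next lemma takes the place of Lemma~\ref{lem:pocket}.

\begin{lemma}\label{lem:capped}
There is a constant $\gamma$ with the following property. For every capped graph $G$ with $n$ vertices and every integer $1\le B<n$, there are a set $S$ of at most $\gamma B$ vertices and a map $f:N[S]\to S$ with $f(z)\in N[z]$, such that each component $C$ of $G-N[S]$ has $|C|\le2\lceil n/B\rceil$ and $|f(N(C))|\le\gamma$.
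\end{lemma}
\begin{proof}
Let $H$ be the subgraph that joins each $v$ to $\max N[v]$ and to $\min N[v]$, ignoring loops. Since $G$ is capped, no two edges of the first kind cross in the vertex order, and neither do two of the second kind. So $H$ is planar, even after adding the path through all vertices in order. Given a partition of the vertices into $m$ intervals, call two intervals \emph{linked} if $H$ has an edge between them. By contraction, there are at most $3m$ linked pairs.

\emph{The partition.} Start with at most $B$ intervals of size at most $\lceil n/B\rceil$. Call an interval \emph{rich} if it has at least $48$ links. At most $m/8$ intervals are rich. As long as some non-singleton interval $I$ has at least $144$ links, we split it as follows. Let $x$ end the shortest prefix of $I$ that has $H$-neighbors in at least $48$ other intervals. If the rest of $I$ also has $H$-neighbors in at least $48$ other intervals, cut after $x$. Otherwise $x$ alone has $H$-neighbors in at least $144-2\cdot47$ other intervals, and we cut before and after $x$.

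Let $\Phi$ be the number of rich intervals plus the number of rich singletons. Each step increases $\Phi$ by at least one and $m$ by at most two. Hence $m\le B+2\Phi\le B+m/2$. We end with at most $2B$ intervals, and each non-singleton has fewer than $144$ links.

\emph{The set $S$.} Put the vertex of each singleton interval into $S$. For each linked pair $I<K$, add the following four vertices, where neighbors are taken in $G$:
\begin{itemize}
\item the first vertex $a_{IK}$ of $I$ with a neighbor in $K$;
\item the last vertex $b_{IK}$ of $K$ with a neighbor in $I$;
\item a neighbor in $K$ of the last vertex of $I$ that has one;
\item a neighbor in $I$ of the first vertex of $K$ that has one.
\end{itemize}
Each interval contains at most $288$ vertices of $S$.

We claim that if $v\in I$ has a neighbor $w$ in an interval $J\ne I$ not linked to $I$, then $v$ has a neighbor in $S$ that lies in an interval linked to $I$. By symmetry, let $I<J$. The interval $K$ containing $\max N[v]$ is linked to $I$, so $J<K$. Let $v'$ be the last vertex of $I$ with a neighbor in $K$, and let $s\in S\cap K$ be its chosen neighbor. Either $v=v'$, or $v<v'<w<s$. In both cases $vs$ is an edge, which proves the claim. So for every $z\in N[S]$ we can choose $f(z)$ in the interval of $z$ or in an interval linked to it.

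\emph{The components.} Let $C$ be a component of $G-N[S]$. By the claim, an edge with an end in $C$ stays within an interval or joins linked intervals. Suppose $C$ contains an edge between intervals $I<K$, and put $a=a_{IK}$ and $b=b_{IK}$. Since $G$ is capped, $ab$ is an edge. Hence every edge that leaves the open range $(a,b)$ ends in $N[a]\cup N[b]$. So $C$ lies strictly between $a$ and $b$, and $I$ and $K$ are the first and last intervals that it meets. This holds for every edge of $C$ between different intervals, so $C$ meets at most two intervals.

Finally, $N[C]$ avoids $S$, and thus avoids all singleton intervals. So $N(C)$ meets at most $2\cdot144$ intervals, and $f(N(C))$ meets at most $2\cdot144^2$. We can take $\gamma=2\cdot144^2\cdot288$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vup}]
Fix $B=8+\lceil\sqrt{\log n}\rceil$. We color a capped graph recursively, keeping a set of reserved colors that is initially empty. If the current graph has at most $B$ vertices, let $S$ be its vertex set and $f$ the identity. Otherwise, take $S$ and $f$ from Lemma~\ref{lem:capped}. Give the vertices of $S$ distinct unreserved colors. Recurse on each component $C$, additionally reserving the colors of $f(N(C))$. Each step shrinks the graph by a factor of at least $B/4$. So $\gamma B+O(\log_{B/4}n)=O(\log n/\log\log n)$ colors suffice.

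Each vertex $z$ belongs to $N[S]$ in exactly one call. It has no neighbor that was colored in an ancestor call or in a different branch. A neighbor colored in a descendant call lies in a component $C$ with $z\in N(C)$, where the color of $f(z)$ is reserved. Hence $f(z)$ is a conflict-free neighbor of $z$.
\end{proof}

\section{Conclusion}
Under straight-line visibility, the worst-case number of colors is $\Theta(\log n)$ for simple polygons and $\Theta(\log n/\log\log n)$ for monotone polygons. Two gaps remain.

For orthogonal polygons that are not monotone, the answer lies between these two orders. Replacing the slanted walls of Section~\ref{sec:main} by staircases breaks our proof, because a guard can then hide in a step and Observation~\ref{obs:rays}(b) fails. Do $O(\log n/\log\log n)$ colors always suffice?

For visibility graphs, the answer lies between $\Omega(\sqrt{\log n})$ and $O(\log n/\log\log n)$. Is the lower bound tight? By~\cite{DKMW}, it would be enough to color capped graphs with $O(\sqrt{\log n})$ colors.

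\end{document}
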